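\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}[1]{\mathbb{S}^{#1}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Fat}{\operatorname{Fat}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cl}[1]{\mathcal{#1}}

\title{The iterated James construction and $\Omega^d\Sigma^dA$\\ in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The James construction describes $\Omega\Sigma A$ by means of words in $A$. We extend it, in homotopy type theory, to $\Omega^d\Sigma^dA$ for every $d$, replacing words by labelled configurations of cubes in dimension $d$. For every simply connected type $A$ we obtain a filtered type with the same truncations as $\Omega^d\Sigma^dA$. This is a constructive version of the approximation theorem of Milgram, May and Segal. We then deduce the exact sequence of the $d$-fold suspension of a sphere, whose first case presents $\pi_4(\Sn3)$ as a cyclic group.
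\end{abstract}

\section{Introduction}

In this paper we extend the James construction from $\Omega\Sigma A$ to all the iterated loop spaces $\Omega^d\Sigma^dA$. We work in the type theory of \cite{book}, with pushouts, truncations and nullifications. We do not assume excluded middle, choice or Whitehead's principle, and $d$ is a variable of the theory.

Brunerie \cite{james} proved that, for a connected pointed type $A$, the type $\Omega\Sigma A$ is the colimit of types $J_kA$ of words of length at most $k$. He computed the connectivity of this filtration, and used $J_2\Sn2$ to show that $\pi_4(\Sn3)\simeq\Z/n\Z$ for some $n$. Classically, the corresponding description of $\Omega^d\Sigma^dA$ is the approximation theorem \cite{milgram,may,segal73}. A word is replaced by a finite set $W$, a configuration of $W$ in $\mathbb{R}^d$ and a labelling $W\to A$, and points labelled by the base point are erased.

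Write $B\Sigma_k$ for the type of $k$-element sets. For $W:B\Sigma_k$ we will define a type $\Conf_d(W)$ of configurations of disjoint cubes, and a map $\Fat_WA\to A^W$ which plays the role of the inclusion of the fat wedge. We also use a modality $L$, a form of Quillen's plus construction. For simply connected $X$ the unit $X\to LX$ is $\infty$-connected, that is, $m$-connected for all $m$.

\begin{theorem}\label{main}
Let $A$ be a simply connected pointed type and let $d:\N$. There are types and maps $J^d_0A\to J^d_1A\to\dots\to J^dA$ with the following properties.
\begin{enumerate}
\item The type $J^d_0A$ is contractible, $J^d_kA$ is obtained by applying $L$ to the pushout of a span
\[J^d_{k-1}A\longleftarrow\sum_{W:B\Sigma_k}\Conf_d(W)\times\Fat_WA\longrightarrow\sum_{W:B\Sigma_k}\Conf_d(W)\times A^W,\]
and $J^dA$ is obtained by applying $L$ to the colimit of the $J^d_kA$. These pushouts and this colimit are simply connected.
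\item If $A$ is $(r-1)$-connected, with $r\ge2$, then $J^d_kA\to J^dA$ is $((k+1)r-2)$-connected.
\item There are $\infty$-connected maps
\[J^dA\longrightarrow\Omega^dL\Sigma^dA\longleftarrow\Omega^d\Sigma^dA.\]
In particular $\|J^dA\|_m\simeq\|\Omega^d\Sigma^dA\|_m$ for every $m$.
\end{enumerate}
\end{theorem}

The type $A$ need not be a cell complex, and the connectivity in (2) is the one found in \cite{james} for $d=1$. The theorem falls short of the ideal statement in two ways. It assumes that $A$ is simply connected rather than connected, and it gives $\infty$-connected maps, which we know to be equivalences only under Whitehead's principle. For $d=1$ neither restriction is needed \cite{james}. We do not know how to remove them for general $d$.

The difficulty for $d\ge2$ is that the letters of a word can be permuted, with coherences of unbounded dimension. The usual ways of handling these rely on coherent diagrams such as semi-simplicial types, for which no definition is known in our setting (see \cite{altenkirch}). We avoid them by working up to acyclic types. Labels in a connected type are replaced by labels in a \emph{set} which varies over an acyclic type (section \ref{sec:generic}). Labelled configurations then form a poset, and a poset can be realized by a $1$-type (sections \ref{sec:real} and \ref{sec:def}). The main technical step, in section \ref{sec:step}, passes from dimension $d-1$ to dimension $d$. We prove the theorem in section \ref{sec:main} and apply it to spheres in section \ref{sec:spheres}. The proofs have not been formalized.

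Since \cite{james}, the equality $n=2$ of \cite{phd} has been formalized and reproved \cite{lm,cagne}, and the $2$-primary stable stems have been computed through degree $13$ \cite{kryazhev}. For a single loop space, W\"arn \cite{warn} described the path spaces of arbitrary pushouts, and Devalapurkar and Haine \cite{dh} proved the James splitting and the metastable EHP sequence in any $\infty$-topos. Unordered joins of two types are studied in \cite{lw}, and acyclic types in \cite{bdr}. We know of no earlier configuration model for $\Omega^d\Sigma^dA$ in homotopy type theory with $2\le d<\infty$.

Several of our tools adapt classical ideas. Section \ref{sec:generic} combines infinite repetition, as in \cite{mather}, with Taylor's observation on homotopy semilattices \cite{taylor}. Section \ref{sec:real} follows the theorem of Kan and Thurston \cite{kt} and its proof by Maunder \cite{maunder}. The total space in section \ref{sec:step} is a discrete version of May's \cite{may}, and the induction there is in the style of Zeeman's comparison theorem \cite{zeeman}.

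\section{Remarks on homology and nullification}

A map is $m$-connected if its fibers are. We use freely the flattening lemma, and the fact that sequential colimits commute with dependent sums, identity types and truncations \cite{seq}. The pushout-product of an $m$-connected map and an $n$-connected map is $(m+n+2)$-connected \cite{james}, and the cofiber of a pushout-product is the smash product of the cofibers. For a family of pointed types $C_u$ over any type $U$, the wedge $\bigvee_uC_u$ is the cofiber of $U\to\sum_uC_u$.

\subsection{Homology}

We use integral homology as defined in \cite{graham,cs}. It vanishes in negative degrees, has long exact sequences for cofibers, and commutes with sequential colimits. The Hurewicz theorem \cite{cs} says that if $C$ is pointed and $(n-1)$-connected, with $n\ge1$, then $\tilde H_n(C)$ is the abelianization of $\pi_n(C)$ and the lower reduced groups vanish.

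For a map $f$ we put $H_q(f):=\tilde H_q(\Cof f)$. We call $f$ a \emph{$c$-homology equivalence} if $H_q(f)=0$ for $q\le c$. A type $X$ is \emph{$c$-acyclic} if $X\to\One$ is a $(c+1)$-homology equivalence. We omit $c$ when the condition holds for all $c$. By the Hurewicz theorem, a pointed type $C$ is $c$-acyclic if and only if $\Sigma^2C$ is $(c+2)$-connected.

\begin{lemma}\label{hom}
\begin{enumerate}
\item A wedge of $c$-acyclic types is $c$-acyclic. The smash product of a $c$-acyclic and a $c'$-acyclic type is $(c+c'+1)$-acyclic.
\item A map with acyclic fibers is a homology equivalence.
\item Let $f:Y\to Z$ be a $c$-homology equivalence with $Z$ simply connected. Then the fibers of $f$ are $(c-1)$-acyclic. If $Y$ is also simply connected, then $f$ is $(c-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
After suspending, (1) becomes the corresponding statement about connectivity. Point (2) follows because $\Cof f\simeq\bigvee_z\Sigma\fib_f(z)$.

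For (3), suppose that the types $C_z:=\Sigma\fib_f(z)$ are $t$-acyclic. For an abelian group $M$, pointed maps $\Sigma^2\Cof f\to K(M,t+3)$ are sections of the family of sets $z\mapsto\operatorname{Hom}(\tilde H_{t+1}(C_z),M)$. This family is constant since $Z$ is simply connected, so $\tilde H_{t+1}(C_z)\simeq H_{t+1}(f)$. The first claim follows by induction on $t$. If $Y$ is simply connected, the fibers are connected with abelian fundamental group, and the Hurewicz theorem gives the second claim.
\end{proof}

\subsection{Nullification}

Let $L$ be the nullification at a family of connected acyclic types. The family is specified in section \ref{sec:main}. A type is \emph{null} if its unit $X\to LX$ is an equivalence, and \emph{$L$-trivial} if $LX$ is contractible. A map $f$ is an \emph{$L$-equivalence} if $Lf$ is an equivalence. Two types, maps or squares are \emph{$L$-equivalent} if they become equivalent after applying $L$.

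We recall from \cite{rss} that $L$ is a modality. Thus it preserves products, identity types of null types are null, units have $L$-trivial fibers, and any map with $L$-trivial fibers is an $L$-equivalence. Moreover $L$-equivalences are preserved by products, fiberwise sums, pushouts and sequential colimits, as one sees by mapping into null types. In particular, a pushout-product is an $L$-equivalence as soon as one factor is.

\begin{lemma}\label{null}
\begin{enumerate}
\item Units are $0$-connected, and $L$ preserves $0$-connected maps. Every $L$-equivalence is a homology equivalence. If $X$ is simply connected, then $X\to LX$ is $\infty$-connected.
\item Let $f:Y'\to Y$ be an $L$-equivalence and $\sigma:Y\to Z$ a map to a pointed null type. Then $\fib(\sigma f)\to\fib(\sigma)$ is an $L$-equivalence, and every nullhomotopy of $\sigma f$ extends uniquely to $Y$ and to $LY$.
\end{enumerate}
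\end{lemma}

\begin{proof}
Sets and the types $K(M,n)$ are null, since we nullify connected acyclic types. Hence an $L$-trivial type is connected and has trivial reduced cohomology with all coefficients, so its double suspension is $\infty$-connected. Units are therefore $0$-connected homology equivalences. The rest of (1) follows by cancellation and lemma \ref{hom}.

For (2), extend $\sigma$ to $LY\simeq LY'$. The maps from $Y$ and $Y'$ to $LY$ have $L$-trivial fibers, and $y\mapsto(\sigma y=\star)$ is a family of null types over $LY$. Pulling this family back along either map preserves its sections, and changes its total space by an $L$-equivalence.
\end{proof}

\section{Generic families of points}\label{sec:generic}

The following proposition does not involve $L$. We will use it both for labels and for realizing posets.

\begin{proposition}\label{generic}
Let $F$ be a connected type. There is a type $P(F)$ with a family of sets $V_p$, each merely equivalent to $\N$, and maps $\ev:V_p\to F$, each merely constant, such that for every finite set $W$ and every $y:W\to F$ the type
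\[P_y(F):=\sum_{p:P(F)}\ \sum_{i:W\hookrightarrow V_p}(\ev\circ i=y)\]
is connected and acyclic. Taking $W$ empty, so is $P(F)$. If $F$ is a $1$-type, then $P(F)$ is a $1$-type and there is a $0$-truncated map $F\to P(F)$.
\end{proposition}

\begin{proof}
Let $R$ be the type of pairs $(V,\ell:V\to F)$ which are merely equal to $\N$ with a constant map. It is connected. It lies in the same universe as $F$ if we let $V$ range over the classifying type of the group of permutations of $\N$. Disjoint union gives an operation $+$ on $R$, which is commutative and associative up to homotopy. Put
\[\delta(V,\ell):=(V\times\N,\ \ell\circ\operatorname{fst}).\]
We define $P(F)$ as the colimit of $R\to R\to\cdots$ along $\delta$. The injections $v\mapsto(v,0)$ preserve labels, and their colimits define $V_p$ and $\ev$. The two claims about $V_p$ and $\ev$ hold at a constant family, hence everywhere by connectedness.

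The type $P_y(F)$ is the colimit of the types of triples consisting of $(V,\ell):R$, an injection $i:W\hookrightarrow V$ and a path $\ell\circ i=y$. Removing the image of $i$ identifies this type of triples with $R$. Here we use that $y$ is merely constant, because $W$ is finite and $F$ is connected. The transition map becomes
\[\delta_y(x):=\delta(x)+(W\times\N,\ y\circ\operatorname{fst}).\]
A bijection $\N+\N\simeq\N$ gives homotopies
\[\delta_y(x+x')=\delta_y(x)+\delta_y(x'),\qquad\delta_y(x+x)=\delta_y(x).\]
By the first one, $+$ induces a binary operation $\mu$ on the connected type $P_y(F)$. On every stage of the colimit $\mu$ is commutative, associative and, by the second homotopy, idempotent. These three laws therefore hold for the induced maps in homology.

Suppose that $P_y(F)$ is $(q-1)$-acyclic, with $q\ge1$, and let $M$ be its $q$-th homology group. By lemma \ref{hom}(1), the $q$-th homology of its $n$-th power is $M^n$. Write $\mu_*(u,v)=\alpha u+\beta v$. The three laws give $\alpha=\beta$, $\alpha^2=\alpha$ and $2\alpha=1$. Hence $\alpha=2\alpha^2=2\alpha$, so $\alpha=0$ and $M=0$. By induction $P_y(F)$ is acyclic.

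Finally, if $F$ is a $1$-type then so are $R$ and $P(F)$. Both $\delta$ and the map $F\to R$ given by constant families are injective on loops, so $F\to P(F)$ is $0$-truncated.
\end{proof}

\section{Realization of posets}\label{sec:real}

A set is \emph{countable} if it is merely equivalent to a decidable subset of $\N$. By a \emph{poset} we mean a countable set with a decidable partial order in which each $\dn p:=\{p'\mid p'\le p\}$ is finite. All subsets are decidable. The properties proved below are propositions, so we may choose enumerations in their proofs.

We need the following theorem of W\"arn \cite{warn}: the pushout of a span of $0$-truncated maps between $1$-types is a $1$-type, and its two inclusions are $0$-truncated.

\begin{proposition}\label{real}
There is a functor $\cl P\mapsto|\cl P|$ from posets and monotone maps to $1$-types, and a sequence of connected acyclic types $B\Gamma_n$, with the following properties.
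\begin{enumerate}
\item If $\cl P=\cl U\cup\cl V$ and every finite chain lies in $\cl U$ or in $\cl V$, then $|\cl P|$ is the pushout of $|\cl U|$ and $|\cl V|$ over $|\cl U\cap\cl V|$. Increasing unions are sent to sequential colimits, and disjoint unions to sums.
\item If the types $B\Gamma_n$ are $L$-trivial and $\cl P$ has a greatest or a least element, then $|\cl P|$ is $L$-trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{complex} is a countable set of vertices with a decidable set of nonempty lists of distinct vertices, called simplices, which contains the singletons and is closed under nonempty sublists. Maps of complexes send simplices to simplices. A \emph{strict groupoid} is one whose objects form a set. Strict groupoids form an ordinary category, with colimits given by generators and relations. A strict groupoid $\Gamma$ has a classifying $1$-type $B\Gamma$, whose maps to a $1$-type are the functors from $\Gamma$ to its groupoid of paths.

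We define by recursion strict groupoids $\Gamma_n$ with objects $0,\dots,n$, together with face functors between them. For a complex $K$, let $\Gamma(K)$ be the colimit of the $\Gamma_n$ over the simplices of $K$. We take $\Gamma_0$ and $\Gamma_1$ to be contractible. For $n\ge2$, the type $F:=B\Gamma(\partial\Delta^n)$ is already defined and connected. The arrows of $\Gamma_n$ are defined to be the paths in $P(F)$ between the images of the vertices. The map $F\to P(F)$ gives a functor $\Gamma(\partial\Delta^n)\to\Gamma_n$, and hence the face functors. For every $n$, the type $B\Gamma_n$ is connected and acyclic, and $B\Gamma(\partial\Delta^n)\to B\Gamma_n$ is $0$-truncated. Put $|K|:=B\Gamma(K)$.

We claim that, for finite $K$, the map from any subcomplex to $|K|$ is $0$-truncated, and that if $K$ is obtained from $K'$ by adding one $n$-simplex, then $|K|$ is the pushout of
\[|K'|\longleftarrow|\partial\Delta^n|\longrightarrow B\Gamma_n.\]
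We use induction on the number of simplices. The case $n=0$ is a disjoint sum. Otherwise $\Gamma(K)$ is a strict pushout along a functor which is the identity on objects, so by the universal property $|K|$ is the $1$-truncation of the displayed pushout. The left map is $0$-truncated by induction and the right one by construction. By W\"arn's theorem the pushout is already a $1$-type and $|K'|\to|K|$ is $0$-truncated. Every proper subcomplex lies in such a $K'$, which proves the claim.

Adding simplices one at a time, we see that the union of two finite subcomplexes is sent to a pushout. Both $\Gamma$ and $B$ preserve the colimits of increasing sequences, so the same holds for all complexes. If the $B\Gamma_n$ are $L$-trivial, then the cone on a finite complex is $L$-trivial, by induction: the cone on $K'\cup\Delta^n$ is the union of the cone on $K'$ and a simplex, along the cone on $\partial\Delta^n$.

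To a poset $\cl P$ we associate, as in \cite{segal68}, the complex with vertices $\cl P\times\Z$ and simplices
\[(p_0,i_0),\dots,(p_n,i_n)\qquad\text{where } p_0\le\dots\le p_n\text{ and }i_0<\dots<i_n.\]
This is functorial for all monotone maps, and we define $|\cl P|$ as its realization. Point (1) follows. If $\cl P$ has a greatest or a least element, every finite subcomplex is contained in a finite cone. The complex is then an increasing union of finite cones, which gives (2).
\end{proof}

The realization is a strict functor to groupoids followed by $B$. Hence the commutative squares and cubes of posets used below give commutative squares and cubes of types. Note also that every point of $|\cl P|$ is merely a vertex.

From now on we assume that the $B\Gamma_n$ are $L$-trivial, and we apply the terms ``$L$-trivial'' and ``$L$-equivalence'' to posets through their realizations.

\begin{proposition}\label{posets}
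\begin{enumerate}
\item A monotone map $f:\cl P\to\cl Q$ is an $L$-equivalence if every $f^{-1}(\dn q)$ is $L$-trivial.
\item The map $|\cl P\times\cl Q|\to|\cl P|\times|\cl Q|$ is an $L$-equivalence.
\item If $\cl R\subset\cl Q\times\cl P$ is a down-set whose slices $\cl R_q\subset\cl P$ are $L$-trivial, then the projection $f:\cl R\to\cl Q$ is an $L$-equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (1) is a form of Quillen's Theorem A \cite{quillen}. We prove each statement with $\cl Q$ replaced by a finite down-set $D$, by induction on its size, and then pass to the colimit. The empty case is clear. If $q$ is maximal in $D$, then $D$ is the union of $D\setminus q$ and $\dn q$ along $D':=\dn q\setminus q$. By proposition \ref{real}(1), it is enough to treat $\dn q$, knowing the result for $D'$.

For (1), both sides are $L$-trivial. For (2), apply (1) to $\cl P\times\dn q\to\cl P$. For (3), the poset $f^{-1}(\dn q)$ is the union of the down-sets $\dn q\times\cl R_q$ and $f^{-1}D'$ along $D'\times\cl R_q$. The last two both project to $D'$ by $L$-equivalences, so the union is $L$-equivalent to $\dn q\times\cl R_q$, which is $L$-trivial.
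\end{proof}

A \emph{pair} is a poset $G$ with an up-set $\partial G$. The product of two pairs has
\[\partial(G\times G'):=(\partial G\times G')\cup(G\times\partial G').\]
By propositions \ref{real}(1) and \ref{posets}(2), its inclusion into $G\times G'$ is $L$-equivalent to the pushout-product of the two inclusions. The same holds with down-sets in place of up-sets.

\begin{lemma}\label{collar}
Let $\cl D\subset\cl P$ be a down-set with complement $\cl T$, and let $\partial\cl T$ consist of the elements of $\cl T$ lying above some element of $\cl D$. Suppose that, for every $s\in\partial\cl T$:
\begin{itemize}
\item $\dn s$ is a finite product of posets $P_x$ with greatest elements;
\item there are down-sets $D_x\subset P_x$, each empty or with a greatest element, such that a tuple lies in $\cl D$ exactly when, for some $x$, its $x$-th coordinate lies in $D_x$.
\end{itemize}
Then $\cl D\to\cl D\cup\partial\cl T$ is an $L$-equivalence, and $|\cl P|$ is the pushout of $|\cl D\cup\partial\cl T|$ and $|\cl T|$ over $|\partial\cl T|$.
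\end{lemma}

\begin{proof}
A chain which meets $\cl D$ lies in $\cl D\cup\partial\cl T$, and this gives the pushout. For $s\in\partial\cl T$, the inclusion $\dn s\cap\cl D\to\dn s$ is $L$-equivalent to the pushout-product of the maps $D_x\to P_x$. Some $D_x$ is nonempty, so one factor is an $L$-equivalence. Hence $\dn s\cap\cl D$ is $L$-trivial. This also holds for $s\in\cl D$, and proposition \ref{posets}(1) applies.
\end{proof}

\section{Definition of the types $(C^d_k(G))$ and $C^d(G)$}\label{sec:def}

Let $\cl H$ be the poset of cells of the half-line. Its elements are the points $\{n\}$ and the intervals $[n,n+1]$, for $n:\N$, ordered by inclusion. By proposition \ref{real}, any finite or infinite zigzag such as $\cl H$ is $L$-trivial. We regard the elements of $\cl H^d$ as closed cubes. For a finite set $W$, let $\cl K_d(W)\subset(\cl H^d)^W$ be the down-set of families of pairwise disjoint cubes, and put
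\[\Conf_d(W):=|\cl K_d(W)|.\]
This is the cubical model for configurations of hard cubes, used for $d=2$ in \cite{squares}. There is only one cube when $d=0$, so $\cl K_0(W)$ is empty if $W$ has two or more elements.

Fix a connected type $\Lambda$ and a family of pairs $(G_\ell)_{\ell:\Lambda}$. Put $T:=P(\Lambda)$ and, for $\lambda:W\to\Lambda$, put $T_\lambda:=P_\lambda(\Lambda)$. We assume that all the $T_\lambda$, including $T$, are $L$-trivial. For a family of posets $\cl P$ over $T$ we write
\[\langle\cl P\rangle:=\sum_{t:T}|\cl P_t|.\]

For $t:T$, an element of the poset $\cl C^d(G)_t$ is a \emph{configuration} $(S,c,g)$. It consists of a finite subset $S\subset V_t$, cubes $c\in\cl K_d(S)$, and labels $g_x\in G_{\ev x}$ for $x\in S$. We declare that $(S',c',g')\le(S,c,g)$ when
\begin{itemize}
\item $S'\subset S$,
\item $c'_x\subset c_x$ and $g'_x\le g_x$ for $x\in S'$,
\item $g_x\in\partial G_{\ev x}$ for $x\in S\setminus S'$.
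\end{itemize}
Thus a point may be erased when its label is in $\partial G$. The relation is transitive because $\partial G$ is an up-set. Countability requires no choice, since $\ev$ is merely constant.

The \emph{weight} of a configuration is the cardinality of $S$. Let $\cl C^d_k(G)$ be the down-set of configurations of weight at most $k$, and define
\[C^d(G):=\langle\cl C^d(G)\rangle,\qquad C^d_k(G):=\langle\cl C^d_k(G)\rangle.\]
Then $C^d(G)$ is the colimit of the $C^d_k(G)$. The type $O:=C^d_0(G)$ is $L$-trivial and does not depend on $d$ or $G$. A map from $C^d(G)$ to a pointed type is called \emph{pointed} when it comes with a nullhomotopy on $O$.

For $\lambda:W\to\Lambda$ we consider the pair
\[\cl S(\lambda):=\cl K_d(W)\times\prod_{x:W}G_{\lambda x},\]
where $\partial\cl S(\lambda)$ consists of the elements having some label in $\partial G$.

\begin{proposition}\label{layers}
For $k\ge1$, the map $C^d_{k-1}(G)\to C^d_k(G)$ is $L$-equivalent to a pushout of
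\[\sum_{W:B\Sigma_k}\ \sum_{\lambda:W\to\Lambda}|\partial\cl S(\lambda)|\longrightarrow\sum_{W:B\Sigma_k}\ \sum_{\lambda:W\to\Lambda}|\cl S(\lambda)|.\]
\end{proposition}

\begin{proof}
We apply lemma \ref{collar} to $\cl C^d_{k-1}(G)\subset\cl C^d_k(G)$, for each $t$. The configurations below $(S,c,g)$ form a product over $x\in S$. The factor $P_x$ is $\dn(c_x,g_x)$, with an extra element ``erased'' when $g_x\in\partial G$. We let $D_x$ consist of this extra element, when it exists.

Let $\cl T_k$ be the set of configurations of weight exactly $k$. A $k$-element subset of $V_t$ is the same as some $W:B\Sigma_k$ with an injection into $V_t$. Therefore
\begin{equation}\label{stratum}
\langle\cl T_k\rangle\simeq\sum_{W,\lambda}T_\lambda\times|\cl S(\lambda)|,\qquad
\langle\partial\cl T_k\rangle\simeq\sum_{W,\lambda}T_\lambda\times|\partial\cl S(\lambda)|.
\end{equation}
Forgetting the factors $T_\lambda$ is an $L$-equivalence.
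\end{proof}

We will also need to set finitely many points aside.

\begin{lemma}\label{avoid}
Let $\lambda:W\to\Lambda$. For $(t,i):T_\lambda$, let $\cl C'_{t,i}\subset\cl C^d(G)_t$ consist of the configurations with $S$ disjoint from $i(W)$. Then the map
\[\sum_{(t,i):T_\lambda}|\cl C'_{t,i}|\longrightarrow C^d(G)\]
is an $L$-equivalence.
\end{lemma}

\begin{proof}
Since $\cl C'$ is a down-set, the previous proof applies to its filtration by weight. In (\ref{stratum}), the factor $T_{\lambda'}$ attached to $\lambda':W'\to\Lambda$ is replaced by $T_{\lambda+\lambda'}$, and the map on this factor forgets $W$. Both types are $L$-trivial. We conclude by induction on the weight and by passing to the colimit.
\end{proof}

\section{From dimension $d-1$ to dimension $d$}\label{sec:step}

We use two pairs, which model the circle and the cone on $\Sn0$:
\[I:=(1>2<3),\quad\partial I:=\{1,3\},\qquad\quad\hat I:=(0<1>2<3),\quad\partial\hat I:=\{3\}.\]
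The goal of this section is the following result.

\begin{proposition}\label{step}
Let $d\ge1$, and suppose that $|\partial G_\ell|\to|G_\ell|$ is surjective for every $\ell$. Let $Z$ be a pointed, simply connected, null type. Then a pointed homology equivalence $\sigma:C^{d-1}(I\times G)\to Z$ determines a pointed homology equivalence $\psi:C^d(G)\to\Omega Z$.
\end{proposition}

Write $\cl X:=\cl C^d(G)$ and $\cl Y:=\cl C^{d-1}(I\times G)$, and put $X:=\langle\cl X\rangle$ and $Y:=\langle\cl Y\rangle$.

\paragraph{The total space}

In a configuration of $\cl C^d(\hat I\times G)$, a point $x$ has a label $(h_x,g_x)$ and a cube $c_x=(\bar c_x,u_x)\in\cl H^{d-1}\times\cl H$. If $x\ne y$ and $\bar c_x$ meets $\bar c_y$, then $u_x$ and $u_y$ are disjoint, so one of them is higher on the half-line. We say that $x$ is \emph{exposed} if $u_x$ is higher than $u_y$ for all such $y$.

Let $\cl E$ consist of the configurations in which every point with $h_x\ne0$ is exposed, and put $E:=\langle\cl E\rangle$. An exposed point stays exposed when cubes shrink or other points are erased, and $0$ is minimal in $\hat I$. Hence $\cl E$ is a down-set.

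We define $\pi:\cl E\to\cl Y$ by keeping the points with $h_x\ne0$ and forgetting their heights $u_x$. This is well defined because two exposed points have disjoint cubes $\bar c$. To see that it is monotone, let $e'\le e$ and let $x$ occur in $\pi(e)$ but not in $\pi(e')$. Either $x$ is erased in $e'$, so that $h_x=3$ or $g_x\in\partial G$, or else $h'_x=0$, so that $h_x=1$. In both cases $(h_x,g_x)\in\partial(I\times G)$. The preimage of the empty configuration is $\cl X$.

\begin{lemma}\label{total}
The type $E$ is $L$-trivial.
\end{lemma}

\begin{proof}
It is enough to treat each $\cl E_t$, which we filter by weight. Since it is a down-set, lemma \ref{collar} applies as in proposition \ref{layers}. For a nonempty finite set $S$, the configurations on $S$ form a product of pairs $\cl R\times\prod_xG_{\ev x}$. Here $\cl R$ is a down-set of $\cl K_d(S)\times\hat I^S$, and $\partial\cl R$ is a down-set of $\cl K_d(S)\times\partial(\hat I^S)$. It suffices to show that $\partial\cl R\to\cl R$ is an $L$-equivalence.

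Over $c\in\cl K_d(S)$ the two slices are $\hat I^{S'}$ and $\partial(\hat I^{S'})$, where $S'$ is the set of exposed points. This set is nonempty, because a point for which the lower end of $u_x$ is maximal is exposed. As $\{3\}\to\hat I$ is an $L$-equivalence, both slices are $L$-trivial. By proposition \ref{posets}(3), both $\cl R$ and $\partial\cl R$ project to $\cl K_d(S)$ by $L$-equivalences.
\end{proof}

\paragraph{The comparison map}

Let $\kappa$ be the given nullhomotopy of $\sigma$ on $O$. By lemmas \ref{total} and \ref{null}(2), it extends uniquely to
\[\nu:(e:E)\to\sigma(\pi e)=\star.\]
For $x:X$ the point $\pi x$ comes from $O$, and we define
\[\psi(x):=\kappa(\pi x)^{-1}\cdot\nu(x).\]
This map is pointed, since $\nu$ extends $\kappa$.

For a family of subposets $\cl U\subset\cl Y$, let $N_{\cl U}$ be the fiber of the restriction of $\sigma$ to $\langle\cl U\rangle$. Then $\pi$ and $\nu$ give a map
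\[\Psi_{\cl U}:\langle\pi^{-1}\cl U\rangle\to N_{\cl U}.\]
Write $\Psi_k$ for this map when $\cl U$ is the set $\cl Y_k$ of configurations of weight at most $k$. The map $\Psi_0$ is $L$-equivalent to $\psi$. The colimit of the $\Psi_k$ is $\Psi_{\cl Y}:E\to\fib(\sigma)$, which is a homology equivalence: both types are acyclic, by lemmas \ref{total} and \ref{hom}(3).

For $\cl U\subset\cl V$, we call the cofiber of $\Cof\Psi_{\cl U}\to\Cof\Psi_{\cl V}$ the \emph{total cofiber} of the square $\Psi_{\cl U}\to\Psi_{\cl V}$.

\begin{lemma}\label{gain}
If $\psi$ is a $c$-homology equivalence, then for every $k\ge1$ the total cofiber of $\Psi_{k-1}\to\Psi_k$ is $(c+2)$-acyclic.
\end{lemma}

\begin{proof}
In this proof $\cl T_k$ and $\cl S(\lambda)$ refer to $\cl Y$.

\emph{Step 1: reduction to one stratum.}
Lemma \ref{collar} applies to $\cl Y_{k-1}\subset\cl Y_k$. By flattening and lemma \ref{null}(2), its two conclusions carry over to the types $N_{\cl U}$.

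The lemma also applies to $\pi^{-1}\cl Y_{k-1}\subset\pi^{-1}\cl Y_k$. For a point with $h_x=0$ we take $D_x$ empty. For the other points we let $D_x$ consist of the elements of $P_x$ which are erased or have $h=0$. If $h_x=1$, this set has the greatest element $(c_x,0,g_x)$. Otherwise it has at most one element. It is nonempty exactly when $(h_x,g_x)\in\partial(I\times G)$, so the boundary given by the lemma is $\pi^{-1}\partial\cl T_k$.

Hence our total cofiber has the same homology as that of $\Psi_{\partial\cl T_k}\to\Psi_{\cl T_k}$. By (\ref{stratum}), the latter is a wedge indexed by $(W,\lambda)$. By lemma \ref{hom}(1) we may fix $W$ and $\lambda$, and choose an ordering of $W$. Put
\[U:=T_\lambda\times|\cl S(\lambda)|,\qquad E':=\sum_{(t,i):T_\lambda}|\pi^{-1}\cl S(\lambda)|,\]
and define $\partial U$ and $\partial E'$ in the same way from $\partial\cl S(\lambda)$. We have to study the square formed by $\partial E'\to E'$ and $\fib(\sigma|_{\partial U})\to\fib(\sigma|_U)$.

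\emph{Step 2: product decomposition.}
Let $\rho:\pi^{-1}\cl S(\lambda)\to\cl X$ delete the points of $W$. It takes values in the poset $\cl C'$ of lemma \ref{avoid}. Recording also the heights of the points of $W$, we identify $\pi^{-1}\cl S(\lambda)$ with a down-set of
\[(\cl S(\lambda)\times\cl C')\times\cl H^W.\]
The only condition is that each $u_x$, for $x\in W$, be higher than finitely many given cells. So each slice is a product of half-lines, and is $L$-trivial. By proposition \ref{posets} and lemma \ref{avoid}, the map
\[(\pi,\rho):E'\to U\times X\]
is an $L$-equivalence. The same argument works over any subposet of $\cl S(\lambda)$, in particular over $\partial\cl S(\lambda)$ and over a single element.

By lemma \ref{null}(2), the restriction of $\nu$ to $E'$ therefore comes from a family of maps
\[\psi_s:X\to(\sigma s=\star),\qquad s:LU,\]
where $\sigma$ has been extended to $LU$. Our square is $L$-equivalent to the one formed by the sum of the $\psi_s$ over $LU$ and its pullback to $L\partial U$. If $\Phi_s$ denotes the fiber of $L\partial U\to LU$ at $s$, the total cofiber of that square is
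\begin{equation}\label{wedge}
\bigvee_{s:LU}\Sigma\Phi_s\wedge\Cof\psi_s.
\end{equation}

The map $\partial U\to U$ is $L$-equivalent to the product of $\Conf_{d-1}(W)$ with a pushout-product of $2k$ surjections, namely $k$ copies of $|\partial I|\to|I|$ and the maps $|\partial G_{\lambda x}|\to|G_{\lambda x}|$. Such a pushout-product is $0$-connected. By lemma \ref{null}(1) each $\Phi_s$ is connected, so $\Sigma\Phi_s$ is $1$-acyclic.

\emph{Step 3: each $\psi_s$ is a $c$-homology equivalence.}
This is a proposition, and $I$ and $T_\lambda$ are connected. We may thus assume that $s$ comes from an element of $\cl S(\lambda)$, also written $s$, with $h_x=3$ for all $x\in W$. Let $\cl F:=\pi^{-1}(s)$, a family of posets over $T_\lambda$. By step 2, the map $\rho:\sum_{T_\lambda}|\cl F|\to X$ is an $L$-equivalence.

All the points of $W$ may be erased, so $\rho(e)\le e$ for $e\in\cl F$. Writing $[1]$ for the poset $0<1$, we get a monotone map
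\[[1]\times\cl F\to\cl E,\qquad(0,e)\mapsto\rho(e),\quad(1,e)\mapsto e.\]
It lies over the map $[1]\to\cl Y$ sending $0$ to the empty configuration and $1$ to $s$. Together with $\nu$, it gives a map
\[\sum_{T_\lambda}|[1]\times\cl F|\longrightarrow\fib\bigl(T_\lambda\times|[1]|\to Y\to Z\bigr).\]
Restricting to either end of $[1]$ changes the source and the target by $L$-equivalences. The restriction to $1$ is $L$-equivalent to $\psi_s$, by the definition of $\psi_s$. The restriction to $0$ maps to $\Psi_0$, by $\rho$ on sources and by an $L$-equivalence on targets (lemma \ref{null}(2)). Hence $\psi_s$ is $L$-equivalent to $\psi$.

It now follows from lemma \ref{hom}(1) that (\ref{wedge}) is $(c+2)$-acyclic.
\end{proof}

\begin{proof}[Proof of proposition \ref{step}]
Every map is a $(-1)$-homology equivalence. Suppose that $\psi$ is a $c$-homology equivalence. By lemma \ref{gain}, all the maps $H_{c+1}(\Psi_{k-1})\to H_{c+1}(\Psi_k)$ are isomorphisms. Passing to the colimit, we find
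\[H_{c+1}(\psi)\simeq H_{c+1}(\Psi_0)\simeq H_{c+1}(\Psi_{\cl Y})=0.\]
The result follows by induction on $c$.
\end{proof}

\section{Comparison between $J^dA$ and $\Omega^d\Sigma^dA$}\label{sec:main}

Let $A$ be a simply connected pointed type. Each path type $a=\star$ is connected, so we can apply proposition \ref{generic} to it. We define the connected type
\[\Lambda:=\sum_{a:A}P(a=\star).\]
For $\ell=(a,p)$, let $\partial G_\ell$ be the set $V_p$ with the discrete order, and let $G_\ell$ be obtained from it by adding a least element.

We can now specify $L$. It is the nullification at the types $B\Gamma_n$, the types $P_y(a=\star)$ and the types $P_\lambda(\Lambda)$, for all values of the parameters. They are connected and acyclic, and their definitions do not involve $L$. We put
\[J^dA:=LC^d(G),\qquad J^d_kA:=LC^d_k(G),\qquad
\Fat_WA:=\sum_{\lambda:W\to\Lambda}\Bigl|\partial\prod_{x:W}G_{\lambda x}\Bigr|.\]
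The projection $\Lambda\to A$ gives the map $\Fat_WA\to A^W$. The next lemma justifies the notation.

\begin{lemma}\label{fat}
The projection $\sum_\lambda|\prod_xG_{\lambda x}|\to A^W$ is an $L$-equivalence. For $W=\{1,\dots,k\}$ with $k\ge1$, the map $\Fat_WA\to A^k$ is $L$-equivalent to the inclusion of the fat wedge, that is, to the pushout-product of $k$ copies of $\One\to A$.
\end{lemma}

\begin{proof}
The posets $\prod_xG_{\lambda x}$ have least elements and the fibers of $\Lambda\to A$ are $L$-trivial, which gives the first claim. For $k=1$, the type $\Fat_WA$ maps over $A$ to $\sum_{(a,p)}V_p$ by an $L$-equivalence. The latter maps by $\ev$ to the contractible type $\sum_a(a=\star)$, with $L$-trivial fibers $P_y(a=\star)$. The general case follows, because products of pairs give pushout-products, and pushout-products commute with sums in each variable.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
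(1) The description of $J^d_kA$ follows from proposition \ref{layers}, proposition \ref{posets}(2) and lemma \ref{fat}. That of $J^dA$ holds because $C^d(G)$ is the colimit of the $C^d_k(G)$. For $k\ge1$, the type $\Fat_WA$ is connected and $A^W$ is simply connected, so the right map of the span is $0$-connected. By induction the pushouts are simply connected, and hence so are the $J^d_kA$, their colimit and $J^dA$.

(2) By lemma \ref{fat}, the cofiber of $\Fat_WA\to A^W$ is merely $L$-equivalent to the $k$-fold smash power of $A$, so it is $(kr-1)$-acyclic. The cofiber of $J^d_{k-1}A\to J^d_kA$ is $L$-equivalent to a wedge of these cofibers. Thus $J^d_kA\to J^dA$ is a $((k+1)r-1)$-homology equivalence between simply connected types, and lemma \ref{hom}(3) applies.

(3) Put $Z_j:=\Omega^jL\Sigma^dA$. The unit of $\Sigma^dA$ is $\infty$-connected, which gives the second map of the statement. As $\Sigma^dA$ is $(d+1)$-connected, it also shows that the null type $Z_j$ is simply connected for $j\le d$.

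Configurations in dimension $0$ have weight at most $1$. By proposition \ref{layers} and lemma \ref{fat}, the type $C^0(I^d\times G)$ is $L$-equivalent to the cofiber of the pushout-product of $\One\to A$ with $d$ copies of $\Sn0\to\One$, and $O$ corresponds to the base point. This cofiber is $\Sigma^dA$. We obtain a pointed homology equivalence $C^0(I^d\times G)\to Z_0$.

The pairs $I^{d-j}\times G$ are connected and have inhabited boundary, so they satisfy the hypothesis of proposition \ref{step}. By induction on $j\le d$ we get pointed homology equivalences
\[C^j(I^{d-j}\times G)\to Z_j.\]
For $j=d$, this map extends to a homology equivalence $J^dA\to\Omega^dL\Sigma^dA$. Both types are simply connected, so it is $\infty$-connected by lemma \ref{hom}(3).
\end{proof}

\section{Application to homotopy groups of spheres}\label{sec:spheres}

For $A=\Sn n$, points (2) and (3) of theorem \ref{main} give the following.

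\begin{corollary}
For $n\ge2$, all $d,k:\N$ and $i\le(k+1)n-2$, we have
\[\pi_{i+d}(\Sn{n+d})\simeq\pi_i(J^d_k\Sn n).\]
\end{corollary}

We now look at the second stage. For $W:B\Sigma_2$, the type $L\Cof(\Fat_W\Sn n\to(\Sn n)^W)$ is merely equivalent to $L\Sn{2n}$. Let $D^d_n$ be the wedge of these types over $\sum_{W:B\Sigma_2}\Conf_d(W)$. It is a Thom space over the type of unordered pairs of disjoint cubes. Its classical counterpart is the stunted projective space $\Sigma^n\mathbb{RP}^{n+d-1}_n$, and the next result is a version of James's theorem on the iterated suspension \cite{iterated}.

\begin{corollary}\label{ehp}
For $n\ge2$ and every $d$, there is an exact sequence
\[\pi_i(\Sn n)\xrightarrow{\ \Sigma^d\ }\pi_{i+d}(\Sn{n+d})\longrightarrow\pi_i(D^d_n)\longrightarrow\pi_{i-1}(\Sn n)\xrightarrow{\ \Sigma^d\ }\cdots\]
starting at $i=3n-2$.
\end{corollary}

\begin{proof}
Write $J_k:=J^d_k\Sn n$. As $\cl H^d$ is $L$-trivial, theorem \ref{main}(1) and lemma \ref{fat} give $J_1\simeq L\Sn n$. The resulting map $\Sn n\to\Omega^dL\Sn{n+d}$ is $(2n-2)$-connected, so it represents a generator of $\pi_n$. After composing with a reflection of $\Sn n$ if necessary, it therefore induces $\Sigma^d$ on homotopy groups.

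Let $D$ be the cofiber of $J_1\to J_2$. It is $L$-equivalent to $D^d_n$, and both are simply connected, so they have the same homotopy groups. The map $J_1\to J_2$ is $(2n-2)$-connected and $J_1\to\One$ is $(n-1)$-connected. By the Blakers--Massey theorem \cite{bm}, the map $J_1\to\fib(J_2\to D)$ is $(3n-3)$-connected. Moreover $J_2\to J^d\Sn n$ is $(3n-2)$-connected. We conclude with the long exact sequence of $J_2\to D$.
\end{proof}

For $d=1$, two disjoint cells are canonically ordered, and the poset of ordered pairs is $L$-trivial by proposition \ref{posets}(3). Hence $D^1_n$ is $L$-equivalent to $\Sn{2n}$. Taking $n=2$, corollary \ref{ehp} contains the exact sequence
\[\pi_4(\Sn4)\longrightarrow\pi_3(\Sn2)\longrightarrow\pi_4(\Sn3)\longrightarrow0,\]
which presents $\pi_4(\Sn3)$ as the quotient of $\Z$ by one element, as in \cite{james}.

\end{document}
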